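\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\setP}{\mathcal{P}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\setT}{\mathcal{T}}
\newcommand{\setA}{\mathcal{A}}
\newcommand{\inter}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The Union of Convex Polyhedra: A Tight Bound in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the union of $k$ convex polyhedra in $\R^3$ with $n$ facets in total.
We prove that its boundary has $O(k^3+nk\alpha(k))$ vertices, edges and faces,
where $\alpha$ is the inverse Ackermann function.
This matches the lower bound of Aronov, Sharir and Tagansky
and improves their upper bound of $O(k^3+nk\log k)$ from 1997.
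Our approach uses nerves, as does earlier work on offsets of convex objects.
Restricted to the surface of one polyhedron, the others do not form a good cover,
and they can leave many holes. We show that the relevant holes are those
that continue as tunnels through the solid, where the nerve theorem applies and limits their number.
A new bound for marked faces in arrangements of segments then limits their total size.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
Unions of convex polyhedra are among the basic shapes of geometric computing.
They describe solids that are assembled from convex parts, the offsets of such solids
by a convex polyhedron, and the forbidden placements of a translating robot.
Any algorithm that constructs such a shape has to pay for its \emph{complexity},
the number of vertices, edges and faces on its boundary.

Two parameters are relevant: the number $k$ of polyhedra and the total number $n$ of their facets,
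which can be much larger. In the plane, their roles are understood.
The union of $k$ convex polygons with $n$ edges has worst-case complexity
$\Theta(k^2+n\alpha(k))$~\cite{as-exterior}.
In space, Aronov, Sharir and Tagansky~\cite{ast-union} proved the bounds
\[
\Omega(k^3+nk\alpha(k))\qquad\text{and}\qquad O(k^3+nk\log k).
\]
To our knowledge, this gap has not been narrowed since; see the survey~\cite{aps-survey}.

\paragraph{Problem definition and contribution}
We close the gap. As is customary for this problem, the polyhedra are taken to be in general position
(Section~\ref{sec:background}).

\begin{theorem}
\label{thm:main}
The union of $k$ convex polyhedra in $\R^3$ with a total of $n$ facets has complexity
$O(k^3+nk\alpha(k))$.
\end{theorem}

Together with the lower bound of~\cite{ast-union}, the worst-case complexity is
$\Theta(k^3+nk\alpha(k))$.

Our use of nerves parallels the work of Halperin, Kerber and Shaharabani on offset
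filtrations~\cite{hks-offset}. They restrict the offsets of convex objects to Voronoi regions
and obtain a cover to which the nerve theorem no longer applies.
In the plane, they overcome this by comparing it with the unrestricted, convex cover:
the regions that cause the failure are filled in the convex cover, and can be disregarded.
We use a similar comparison for counting. Fix one polyhedron $P$.
The restrictions of the other polyhedra to $\partial P$ can leave many more than $k^2$ holes.
Their restrictions to $P$ itself are convex, so the nerve theorem allows only $O(k^2)$ of these holes
to be ends of tunnels through $P$, no matter how many facets there are.
The other holes are filled inside $P$. We show that, unless they reach an edge of $P$,
they can be disregarded when we estimate how many new faces the insertion of $P$ creates.

It remains to bound the number of \emph{edges} around the tunnel ends.
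Their number alone does not suffice for that. However, the nerve bound also holds for every subfamily,
and so it decays quadratically under random sampling.
Our second ingredient (Theorem~\ref{thm:planar}) turns such a decay into a bound on the complexity
of marked faces in an arrangement of segments. It shows that a few cuts in the segments
merge all marked faces into one, whose complexity is then known.

\paragraph{Related work}
The first near-optimal bound for our problem was $O(k^3+nk\log^2k)$~\cite{as-focs}.
The improvement in~\cite{ast-union} rests on a charging scheme, developed further by
Tagansky~\cite{tagansky}, whose recurrence loses a logarithmic factor. We do not use this scheme.
For the Minkowski sums of a convex polyhedron with $k$ disjoint convex obstacles,
Aronov and Sharir~\cite{as-motion} proved the bounds $\Omega(nk\alpha(k))$ and $O(nk\log k)$.
It is classical that the complement of $k$ convex sets in $\R^3$ has $O(k^3)$ components~\cite{kovalev},
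and this order is attained even by translates of one body~\cite{acdg-holes}.

Several of our tools have a long history. Counting the faces that are split when two halves
of the input are merged goes back to Pach and Sharir~\cite{ps-envelope}.
Our active faces play a role similar to the popular faces of~\cite{as-castles}.
Cutting curves to obtain a single face is the standard proof of the zone theorem
for curves~\cite{egppss}, and spanning trees with few crossings were constructed by packing arguments
in~\cite{cw-range}. The known bounds for many faces in arrangements of segments~\cite{aegs}
and of convex polygons~\cite{as-exterior} contain logarithmic terms of the kind that we want to avoid,
so they cannot replace Theorem~\ref{thm:planar}.

\paragraph{Outline}
Section~\ref{sec:background} collects the results that we use.
In Section~\ref{sec:restricted}, we define active faces and count them with the nerve theorem.
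We prove the planar bound in Section~\ref{sec:2d} and Theorem~\ref{thm:main} in Section~\ref{sec:3d}.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Topological and combinatorial background}
\label{sec:background}

\paragraph{Polytopes}
Let $\setP$ be the given family. It is in \emph{general position} if any three of its $n$ facet planes
meet in exactly one point and no four have a common point.
Intersecting each polyhedron with its own large generic tetrahedron preserves all vertices
of the union and adds at most $4k$ facets. So we assume that all members of $\setP$ are bounded,
and call them \emph{polytopes}. We write $n_P$ for the number of facets of $P$;
recall that $P$ has at most $3n_P$ edges and at most $2n_P$ vertices.
For $\setS\subseteq\setP$, we write $|\setS|$ for the cardinality and $U(\setS)$ for the union.

Every vertex of $\partial U(\setP)$ has degree three, so it is enough to count vertices.
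A vertex is a vertex of a polytope, or a \emph{piercing point}, where an edge of one polytope meets
a facet of another, or a \emph{triple vertex}, where facets of three different polytopes meet.
An edge meets the boundary of another polytope at most twice.
Hence there are at most $6nk$ piercing points altogether, and our task is to count triple vertices.

\paragraph{Nerves}
Homology is taken over a field, and $b_1$ denotes the first Betti number.
The \emph{nerve} of a finite family of sets is the simplicial complex formed by the subfamilies
with non-empty intersection. We use the following form of the nerve theorem, as well as
Alexander duality and the Mayer--Vietoris sequence; see~\cite{hatcher}.

\begin{theorem}[Nerve theorem]
\label{thm:nerve}
The union $K$ of $r$ convex polytopes is homotopy equivalent to their nerve.
In particular, $b_1(K)\leq\binom r2$.
\end{theorem}

\paragraph{Polygonal regions}
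A \emph{region} is a compact polygonal subset of a plane that is a $2$-manifold with boundary.
It may be empty, be disconnected, or have holes. Each of its corners is convex or reflex.
We write $\chi$ for the Euler characteristic.

\begin{lemma}
\label{lem:corners}
Let $Y$ be a region with $\rho$ reflex corners, and let $x$ be a linear function that is not constant
on any edge of $Y$. Then $x$ has at most $\chi(Y)+\rho$ local minima on $Y$.
In particular, $-\chi(Y)\leq\rho$.
\end{lemma}
\begin{proof}
Sweep $Y$ in the direction of increasing $x$. The Euler characteristic of the swept part increases by one
at each local minimum. It decreases by one at each reflex corner where both incident edges end,
and it does not change otherwise.
\end{proof}

\paragraph{Arrangements of segments}
In all our arrangements, two segments that meet either share an endpoint or \emph{cross}
in a point interior to both, and no three segments have a common point.
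Let $\Sigma$ be a set of segments in a plane and let $Z$ be a finite set of points off the segments,
called \emph{marks}. A \emph{face} of $\Sigma$ is a component of the complement of the segments.
It is \emph{marked} if it contains a mark. We let $E(\Sigma,Z)$ be the total number of edges
of the marked faces, where an edge is counted once for each of its sides that borders a marked face.
We need three known results.

\begin{theorem}
\label{thm:known}
\begin{enumerate}
\item[(a)] A single face in an arrangement of $N$ segments has $O(N\alpha(N))$ edges~\cite{pss,gss}.
\item[(b)] The union of $k$ convex polygons with $N$ edges in total has complexity
$O(k^2+N\alpha(k))$~\cite{as-exterior}.
\item[(c)] \textup{(Combination lemma~\cite{egs})} If $\Sigma$ is the disjoint union of $\Sigma_1$ and $\Sigma_2$, then
\[
E(\Sigma,Z)\leq E(\Sigma_1,Z)+E(\Sigma_2,Z)+O(|\Sigma|+|Z|).
\]
\end{enumerate}
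\end{theorem}

We normalize $\alpha\geq1$ and use that $\alpha(N^c)=O(\alpha(N))$ for every constant $c$.

\section{Restricted unions}
\label{sec:restricted}

Let $F$ be a facet of a polytope $P\in\setP$, and let $\setS\subseteq\setP$. The \emph{free region} of $F$ is
\[
F_\setS:=F\setminus\bigcup_{Q\in\setS}\inter Q .
\]
By general position, this is a region, and each of its reflex corners is a piercing point.
We call its components the \emph{free faces} on $F$.
A free face is \emph{enclosed} if it is disjoint from the relative boundary $\partial F$.

Now suppose that $P\notin\setS$. The \emph{chambers} of $P$ are the components of
$P\setminus\bigcup_{Q\in\setS}\inter Q$. The \emph{openings} of a chamber are the components
of its intersection with $\partial P$. An opening consists of one or more free faces,
and an enclosed free face is an opening by itself.
By general position, we get the same chambers and openings, up to taking closures,
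if we remove the polytopes $Q$ instead of their interiors.

\begin{definition}
A free face on a facet $F$ of $P$ is \emph{active} with respect to $\setS$ if its chamber
also meets a facet of $P$ other than $F$. An \emph{active edge} of $P$ is an edge of an active face
that lies on a facet of a member of $\setS$.
\end{definition}

A free face that is not enclosed is always active. An enclosed face is active if it is the end of a tunnel
that leaves $P$ through another facet. Chambers grow when polytopes are removed from $\setS$.
Therefore, a point of an active face with respect to $\setS$ lies in an active face with respect to
every subfamily of $\setS$.

A single facet can carry quadratically many enclosed faces. The nerve theorem shows that all facets
together carry no more than that many active ones.

\begin{lemma}
\label{lem:tunnels}
Let $\setA\subseteq\setP\setminus\{P\}$ consist of $r$ polytopes. Then $P$ has at most $r(r-1)$
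enclosed active faces with respect to $\setA$.
\end{lemma}
\begin{proof}
Set $K:=P\cap U(\setA)$; we may assume that $K$ is non-empty.
It is the union of the convex polytopes $P\cap Q$ with $Q\in\setA$.
By Alexander duality in $S^3=\R^3\cup\{\infty\}$ and Theorem~\ref{thm:nerve},
\[
b_1(S^3\setminus K)=b_1(K)\leq\tbinom r2 .
\]
The space $S^3\setminus K$ is the union of $W:=P\setminus K$ and the connected set
$W':=S^3\setminus(K\cup\inter P)$, which are glued along $\partial P\setminus K$.
Consider the exact sequence
\[
H_1(S^3\setminus K)\longrightarrow H_0(\partial P\setminus K)\longrightarrow H_0(W)\oplus H_0(W').
\]
The kernel of the second map consists of the linear combinations of openings whose coefficients
sum to zero in every chamber. Writing $o(\Gamma)$ for the number of openings of a chamber $\Gamma$, we get
\[
\sum_{\Gamma:\,o(\Gamma)\geq2}(o(\Gamma)-1)\leq\tbinom r2 .
\]
An enclosed active face is an opening of a chamber with $o(\Gamma)\geq2$.
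For such chambers, $o(\Gamma)\leq2(o(\Gamma)-1)$, and the claim follows.
\end{proof}

The next theorem extends this count from faces to edges. It is the core of our argument.

\begin{theorem}
\label{thm:active}
Let $\setS\subseteq\setP\setminus\{P\}$ consist of at most $k$ polytopes with at most $n$ facets in total.
Then $P$ has $O\bigl(k^2+(kn_P+n)\,\alpha(k)\bigr)$ active edges with respect to $\setS$.
\end{theorem}

We prove it in Section~\ref{sec:3d}, after developing the planar tool that we apply on each facet of $P$.

\section{Marked faces in 2D}
\label{sec:2d}

Let $\Sigma$ be a set of $s\geq1$ segments and let $Z$ be a set of marks.
We assume that the segments are \emph{colored}, in such a way that the segments of one color lie on
different edges of a convex polygon. In particular, a line crosses at most two segments of each color.
For $0<p\leq1$, keep every color independently with probability $p$, and let $\mu(p)$ be the expected number
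of \emph{bounded} marked faces in the arrangement of the kept segments.
The number of bounded marked faces cannot increase when segments are removed or shortened.
In particular, $\mu$ is non-decreasing.

\begin{theorem}
\label{thm:planar}
With this notation,
\[
E(\Sigma,Z)=O\Bigl(\alpha(s)\cdot\Bigl(s+\sum_{i\geq0}2^i\,\mu\bigl(2^{-2i/3}\bigr)\Bigr)\Bigr).
\]
\end{theorem}

The plan is to connect the marks by a tree that crosses few segments, and to cut the segments at these crossings.
Marks that are hard to connect should lie in different faces of a sparse sample.
This can fail when the segments between them are short, because a path in the sample may then go around their endpoints.
We therefore begin by moving all endpoints close to marks.

\paragraph{Trimming}
Call a crossing \emph{marked} if it lies on the boundary of a marked face.
Every vertex of a marked face is a marked crossing or an endpoint of a segment, and has degree at most four.
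So it suffices to bound the number of marked crossings.

Delete every segment without a marked crossing. Replace every other segment by the shortest subsegment
that contains its marked crossings, prolonged by a tiny amount at both ends.
All marked crossings survive and stay marked, and $\mu$ does not increase.
From now on, $\Sigma$ denotes the trimmed set. We also retain only one mark in each marked face of $\Sigma$,
which leaves at most $\mu(1)+1$ marks.

The \emph{terminals} are the marks and the endpoints of the segments. Their number $t$ satisfies
\begin{equation}
\label{eq:terminals}
t\leq2s+\mu(1)+1 .
\end{equation}
After trimming, no endpoint lies on another segment, so every terminal belongs to the closure of exactly one face.
The \emph{distance} between two terminals is the least number of times that a path between their faces
crosses a segment, where paths avoid the vertices of the arrangement.
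Every endpoint is next to a marked crossing, and is therefore at distance at most $1$ from a mark.

For an integer $R\geq0$, join two terminals if their distance is at most $R$.
We call the components of this graph the \emph{$R$-clusters} and denote their number by $c(R)$.
For $R\geq1$, every $R$-cluster contains a mark.

\paragraph{Counting clusters}
We show that a random sample separates most clusters from each other.

\begin{lemma}
\label{lem:clusters}
Let $R\geq16$ be a power of two. Then
\[
c(R)-1\leq\mu\bigl(R^{-2/3}\bigr)+8t\exp\bigl(-R^{1/3}/32\bigr).
\]
\end{lemma}
\begin{proof}
Set $p:=R^{-2/3}$. Draw two independent samples of colors, each keeping every color independently
with probability $p/2$. Let $A_1,A_2\subseteq\Sigma$ be the corresponding sets of segments.
Choose the vertical direction generically, so that no segment is vertical
and the vertical line through a terminal contains no other terminal and no crossing.

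From every terminal $y$, draw vertical rays upwards and downwards, and stop each when it hits a segment of $A_1$.
The two halves form the \emph{wall} of $y$. We call the wall \emph{long} if one of its halves crosses
at least $R/8$ segments of $\Sigma$ before it stops. In that case, the first $R/8$ segments on the corresponding ray
all lie outside $A_1$. These segments are determined by $y$ and the ray, and they have at least $R/16$ colors.
Hence the expected number of long walls is at most
\[
2t(1-p/2)^{R/16}\leq2te^{-pR/32}.
\]

The walls and the segments of $A_1$ divide the plane into convex \emph{cells}.
A cell has at most two vertical sides, one on the left and one on the right.
A vertical side is a wall or a half of a wall, so it contains the terminal of that wall.
A wall borders at most three cells, and at most two of them are to its right.
No segment of $\Sigma$ ends in the interior of a cell, because all endpoints are terminals.

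We call a cell \emph{mixed} if it has two vertical sides whose terminals lie in different $R$-clusters.
There are at most $2t$ mixed cells. A mixed cell is \emph{bad} if some path in the cell connects its
two vertical sides and avoids $A_2$.

Fix $A_1$ and a mixed cell $C$ with terminals $y,y'$, neither of which has a long wall.
Choose generic points $\tilde y,\tilde y'$ on the two vertical sides, so close to $y$ and $y'$
that they lie in the faces of $\Sigma$ that belong to $y$ and $y'$.
The distance between $y$ and $y'$ exceeds $R$, so the straight segment $\tilde y\tilde y'\subseteq C$
crosses more than $R$ segments of $\Sigma$.
None of them ends in the interior of $C$, so each one cuts $C$ along a full chord
that separates $\tilde y$ from $\tilde y'$.
Fewer than $R/2$ of them cross one of the two walls, and at most two end at $y$ or $y'$.
This leaves at least $R/4$ segments that are disjoint from both vertical sides.
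Each of them, on its own, separates the left side of $C$ from the right side.
They all cross one line, so they have at least $R/8$ colors.
As $A_2$ is independent of $A_1$, the cell $C$ is bad with probability at most
$(1-p/2)^{R/8}\leq e^{-pR/16}$.
Counting all cells next to long walls as bad, we find that the expected number of bad cells is at most
\[
3\cdot2te^{-pR/32}+2te^{-pR/16}\leq8te^{-pR/32}.
\]

Now form a graph whose nodes are the $R$-clusters, with one edge for every bad cell,
joining the clusters of its two terminals.
We claim that two marks in the same face of $A_1\cup A_2$ belong to the same component of this graph.
Indeed, take a generic polygonal path between the marks within that face.
It starts and ends on a wall. Between two consecutive visits to walls, it stays in one cell and avoids $A_2$.
So the terminals of these two walls lie in the same cluster, or the cell is bad. This proves the claim.

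Every cluster contains a mark. Hence the number of components is at most the number of marked faces of $A_1\cup A_2$.
On the other hand, it is at least $c(R)$ minus the number of bad cells.
The set $A_1\cup A_2$ keeps each color independently with probability at most $p$,
so its expected number of marked faces is at most $\mu(p)+1$.
Taking expectations and using $pR=R^{1/3}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Consider a minimum spanning tree of the terminals with respect to their distance.
By Kruskal's algorithm, exactly $c(R)-1$ of its edges are longer than $R$.
Since $c$ is non-increasing and at most $t$, the total length of the tree is
\[
w=\sum_{R\geq0}(c(R)-1)\leq16t+\sum_{i\geq4}2^i\bigl(c(2^i)-1\bigr).
\]
The series $\sum_i2^i\exp(-2^{i/3}/32)$ converges. So Lemma~\ref{lem:clusters} and~\eqref{eq:terminals} give
\[
w=O\Bigl(s+\sum_{i\geq0}2^i\mu\bigl(2^{-2i/3}\bigr)\Bigr).
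\]
Realize every tree edge by a shortest path. Remove a tiny interval from the interior of each edge
of the arrangement that is crossed by one of these paths. We obtain $N\leq s+w$ segments.
We also have $N=O(s^2)$, since the arrangement has $O(s^2)$ edges.
All marks now lie in a single face, and every marked crossing is still a vertex of that face.
By Theorem~\ref{thm:known}(a), there are $O(N\alpha(N))=O((s+w)\alpha(s))$ marked crossings.
\end{proof}

\section{The union in 3D}
\label{sec:3d}

\paragraph{Counting active edges}
We combine the nerve bound with the planar bound. A direct combination gives
Theorem~\ref{thm:active} with an extra factor $\alpha(k)$ on the term $k^2$.
A few rounds of the combination lemma remove this factor.

\begin{proof}[Proof of Theorem~\ref{thm:active}]
Set $m:=kn_P+n$. For a facet $F$ of $P$, let $\Sigma_F$ be the set of non-empty segments $F\cap G$,
where $G$ is a facet of some $Q\in\setS$. We give such a segment the color $Q$.
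It is an edge of the polygon $F\cap Q$, so this is a coloring in the sense of Section~\ref{sec:2d}.
It is also an edge of the polytope $P\cap Q$, which has at most $3(n_P+n_Q)$ edges.
Therefore, $\sum_F|\Sigma_F|\leq3m$.

We call $F$ \emph{large} if $|\Sigma_F|\geq k^2$, and \emph{small} otherwise.
On a large facet with $e_F$ edges, we can afford to count all edges of the free region.
Apply Theorem~\ref{thm:known}(b) to the polygons $F\cap Q$, which have at most $|\Sigma_F|+ke_F$ edges.
(To restore general position, enlarge $F$ slightly, by a different amount for each $Q$.)
This yields $O((|\Sigma_F|+ke_F)\alpha(k))$ edges. As $\sum_Fe_F\leq6n_P$,
the large facets contribute $O(m\alpha(k))$ active edges.

On every small facet $F$, put a mark in the interior of each free face that is active with respect to $\setS$,
and let $Z_F$ be the set of these marks. For $\setA\subseteq\setS$, let $\Sigma_F^\setA$ consist of the segments
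of $\Sigma_F$ with a color in $\setA$. Summing over the small facets, we define
\[
s(\setA):=\sum_F|\Sigma_F^\setA|,\qquad
E(\setA):=\sum_FE(\Sigma_F^\setA,Z_F),\qquad
q(\setA):=|\setA|(|\setA|-1).
\]
Every active edge on a small facet is an edge of a marked face. So it remains to bound $E(\setS)$.

Consider a mark $z\in Z_F$ and its free face $f$ with respect to $\setA$.
As observed in Section~\ref{sec:restricted}, $f$ is active with respect to $\setA$.
If $f$ meets $\partial F$, then $z$ lies in the unbounded face of $\Sigma_F^\setA$, because there are no segments outside $F$.
Otherwise $f$ is enclosed, and its interior is the face of $\Sigma_F^\setA$ that contains $z$.
By Lemma~\ref{lem:tunnels}, we conclude:
\begin{equation}
\label{eq:hereditary}
\text{for every $\setA\subseteq\setS$, the arrangements $\Sigma_F^\setA$ together have at most $q(\setA)$ bounded marked faces.}
\end{equation}

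We draw two consequences. First, let $\mu_F$ be the function $\mu$ for $\Sigma_F^\setA$ and $Z_F$.
If we keep each member of $\setA$ independently with probability $p$, the expected value of $q$ on the sample is $p^2q(\setA)$.
So~\eqref{eq:hereditary} gives $\sum_F\mu_F(p)\leq p^2q(\setA)$.
We apply Theorem~\ref{thm:planar} on every small facet.
Since $\sum_i2^i2^{-4i/3}$ converges and $\alpha(k^2)=O(\alpha(k))$, we get
\begin{equation}
\label{eq:leaf}
E(\setA)=O\bigl((s(\setA)+q(\setA))\,\alpha(k)\bigr).
\end{equation}
Second, let $\setA$ be the disjoint union of $\setA_1$ and $\setA_2$.
On every small facet with $\Sigma_F^\setA\neq\emptyset$, select one mark in each marked face of $\Sigma_F^\setA$.
By~\eqref{eq:hereditary}, we select at most $q(\setA)+s(\setA)$ marks in total,
where $s(\setA)$ accounts for the unbounded faces.
Theorem~\ref{thm:known}(c), applied to the selected marks, yields
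\begin{equation}
\label{eq:node}
E(\setA)\leq E(\setA_1)+E(\setA_2)+O(s(\setA)+q(\setA)).
\end{equation}

Split $\setS$ recursively into halves, for $L:=\lceil\log_2\alpha(k)\rceil$ rounds.
After $\ell$ rounds, every group has at most $\lceil k/2^\ell\rceil$ members.
So the values of $q$ on these groups sum to at most $k^2/2^\ell$, and the values of $s$ sum to at most $3m$.
Using~\eqref{eq:node} in every round and~\eqref{eq:leaf} for the final groups, we obtain
\[
E(\setS)=O\Bigl(\sum_{\ell<L}\bigl(m+k^2/2^\ell\bigr)\Bigr)+O\bigl((m+k^2/2^L)\,\alpha(k)\bigr)
=O\bigl(k^2+m\alpha(k)\bigr).\qedhere
\]
\end{proof}

\paragraph{Inserting a polytope}
We now explain why the active edges are the ones that matter.
When a polytope $P$ is inserted, it can break the free region of an existing facet into more pieces.
To do so, it must either cover reflex corners or cut through the region with two different facets.

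\begin{lemma}
\label{lem:insertion}
Let $\setT\subseteq\setP\setminus\{P\}$, and let $G$ be a facet of a member of $\setT$.
Let $a$ be the number of active edges of $P$ with respect to $\setT$ that lie on $G$,
and let $\rho$ be the number of reflex corners of $G_\setT$ in the interior of $P$. Then
\[
\chi(G_{\setT\cup\{P\}})-\chi(G_\setT)\leq a+\rho .
\]
\end{lemma}
\begin{proof}
The region $G_\setT$ is the union of $G_{\setT\cup\{P\}}$ and $G_\setT\cap P$,
and these two sets intersect in $G_\setT\cap\partial P$. By additivity of the Euler characteristic,
\[
\chi(G_{\setT\cup\{P\}})-\chi(G_\setT)=\sum_Y\bigl(\chi(Y\cap\partial P)-\chi(Y)\bigr),
\]
where $Y$ ranges over the components of $G_\setT\cap P$.
Each $Y$ is a region, and its corners on $\partial P$ are convex.
So the numbers $\rho_Y$ of reflex corners of these regions sum to $\rho$.
We bound the term of $Y$ according to the number of facets of $P$ that $Y$ meets.

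If $Y$ meets no facet, the term is $-\chi(Y)$, which is at most $\rho_Y$ by Lemma~\ref{lem:corners}.

Suppose that $Y$ meets exactly one facet. Then $Y\cap\partial P$ consists of some number $e$ of disjoint edges of $Y$
on a common line, and $Y$ lies on one side of that line. Let $x$ be a small generic perturbation of the signed distance
from the line, positive on the side of $Y$. Each of the $e$ edges has an endpoint that is a local minimum of $x$ on $Y$.
By Lemma~\ref{lem:corners}, the term is $e-\chi(Y)\leq\rho_Y$.

Finally, suppose that $Y$ meets at least two facets. The set $Y$ is connected, is contained in $P$,
and avoids the interiors of the members of $\setT$. So it lies in one chamber of $P$, and this chamber meets two facets.
For a facet $F$ of $P$, each component of $Y\cap F$ is an edge of the free region $F_\setT$.
It belongs to that chamber, and is therefore an active edge on $G$.
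If $a_Y$ is the number of these edges over all $F$, then $\chi(Y\cap\partial P)\leq a_Y$.
By Lemma~\ref{lem:corners}, the term is at most $a_Y+\rho_Y$.

Different components $Y$ have different edges, so the numbers $a_Y$ sum to at most $a$.
\end{proof}

\paragraph{Size of the union}
For $\setS\subseteq\setP$, let $X(\setS)$ be the sum of $\chi(G_\setS)$ over all facets $G$ of the members of $\setS$.

\begin{lemma}
\label{lem:merge}
Let $\setS\subseteq\setP$ consist of $k'$ polytopes with $n'$ facets in total, and let $\setS$ be the disjoint union
of $\setS_1$ and $\setS_2$. Then
\[
X(\setS)\leq X(\setS_1)+X(\setS_2)+O\bigl(k'^3+n'k'\alpha(k')\bigr).
\]
\end{lemma}
\begin{proof}
Start with $\setT=\setS_1$ and insert the members of $\setS_2$ one by one.
In each step, apply Lemma~\ref{lem:insertion} to all facets $G$ of the members of $\setS_1$.
When $P$ is inserted, the terms $a$ sum to at most the number of active edges of $P$.
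By Theorem~\ref{thm:active}, their total over all steps is
\[
\sum_{P\in\setS_2}O\bigl(k'^2+(k'n_P+n')\alpha(k')\bigr)=O\bigl(k'^3+n'k'\alpha(k')\bigr).
\]
A reflex corner that is counted in a term $\rho$ is a piercing point of $\setS$.
It is removed from the free region in that step, so it is not counted again.
Hence the terms $\rho$ sum to at most $6n'k'$.

This bounds the total increase from $\chi(G_{\setS_1})$ to $\chi(G_\setS)$ over the facets of $\setS_1$.
Exchanging the roles of $\setS_1$ and $\setS_2$ gives the same bound for the facets of $\setS_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split $\setP$ recursively into halves until only single polytopes remain. We have $X(\{P\})=n_P$.
A group that is split at depth $\ell$ has at most $2k/2^\ell$ members.
The groups at one depth have at most $k$ members and at most $n$ facets altogether.
So Lemma~\ref{lem:merge} gives
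\[
X(\setP)\leq n+\sum_{\ell\geq0}O\Bigl(\frac{k^3}{4^\ell}+\frac{nk\alpha(k)}{2^\ell}\Bigr)
=O\bigl(k^3+nk\alpha(k)\bigr).
\]

Let $x$ be a generic linear function on $\R^3$, and let $v$ be a triple vertex of $\partial U(\setP)$.
Near $v$, the closure of the complement of the union is a simplicial cone with three edges.
The function $x$ increases along two of these edges, or it decreases along two of them.
These two edges bound a convex corner of the free region $G_\setP$ of one of the three facets $G$ through $v$.
Thus $v$ is a local minimum of $x$ or of $-x$ on $G_\setP$.
All free regions together have at most $6nk$ reflex corners.
Applying Lemma~\ref{lem:corners} to every free region, for both $x$ and $-x$,
we find that there are at most $2(X(\setP)+6nk)$ triple vertices.
The other vertices number $O(nk)$, and the theorem follows.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

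We have determined the worst-case complexity of the union of $k$ convex polyhedra in $\R^3$
up to a constant factor. The two terms of the bound enter the proof in different places.
The term $k^3$ comes from the nerve, which allows $O(k^2)$ tunnels through each polyhedron.
The factor $\alpha(k)$ comes only from planar bounds.

For the Minkowski sums that arise when a convex polyhedron translates among $k$ disjoint convex obstacles,
Theorem~\ref{thm:main} improves the bound $O(nk\log k)$ of~\cite{as-motion} to $O(nk\alpha(k))$ whenever $n\geq k^2$.
We do not know whether this holds for all $n$.
For small $n$, one would need a better count of tunnels than Lemma~\ref{lem:tunnels} provides,
and Theorem~\ref{thm:planar} requires this count to decay faster than linearly under sampling.

Lemma~\ref{lem:tunnels} has a direct analogue in higher dimensions, but Theorem~\ref{thm:planar} relies on the plane.
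It would be interesting to find a substitute that extends our argument to unions of convex polytopes in $\R^d$.

\end{document}
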